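\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Atkin--Lehner signs in a congruence class of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a totally real field, $\fp$ a prime of $F$ above $p$, and $\theta$ a system of Hecke eigenvalues modulo $p$. Among the $\fp$-new Hilbert eigenforms of weight $k$ which reduce to $\theta$, we compare the numbers of those with Atkin--Lehner sign $+1$ and $-1$ at $\fp$. We prove that, up to an explicit sign and an Eisenstein term in parallel weight two, the difference does not depend on the components of $k$ at $\fp$. The only possible exceptions are systems induced from $F(\zeta_p)$, or from $F(\sqrt{-1})$ if $p=2$, and for these the difference is periodic. There is no condition on $p$, on its ramification in $F$, or on the level away from $\fp$. For $F=\Q$ and $p\ge5$ the formula was announced by Anni, Ghitza and Medvedovsky. As applications we give criteria for exact equidistribution of the signs, and we show that the signs are equidistributed with bounded error in every congruence class.
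\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $p$ be a prime and let $n$ be prime to $p$. The Atkin--Lehner involution at $p$ cuts the $p$-new part of $S_k(\Gamma_0(np))$ into two pieces. The trace formula shows that the difference of their dimensions stays bounded as $k$ grows; see Martin \cite{mar1} for precise formulas in squarefree level. The same space also decomposes according to the Hecke eigenvalues modulo $p$, and the dimensions of these pieces have been studied by Jochnowitz \cite{joc} and by Bergdall and Pollack \cite{bp}. The problem treated here is to combine the two decompositions: how are the signs distributed within a single congruence class? The trace formula does not answer this directly, because the projector onto a congruence class is a $p$-adic limit of Hecke operators.

For elliptic modular forms and $p\ge5$, Anni, Ghitza and Medvedovsky have announced that the difference changes sign when $k$ is replaced by $k+2$ and the class by its cyclotomic twist. Their method uses congruences between traces modulo high powers of $p$; its algebraic part is \cite{agm}. Rozensztajn \cite{roz} had earlier compared the deformation rings of the Galois group of $\Q_p$ belonging to the two signs. Under a Taylor--Wiles hypothesis she deduced the existence of congruent newforms of opposite signs (loc.\ cit., Theorem 6.2.1). We know of no corresponding formula for $p=2,3$, or over a base field other than $\Q$.

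We solve the problem for every totally real field $F$ and every prime $\fp$ of $F$ above any $p$. Let $d^\pm_k(\theta)$ be the number of $\fp$-new eigenforms of even weight $k$, level $\fn\fp$ and trivial character which have sign $\pm1$ at $\fp$ and whose normalized eigenvalues reduce to $\theta$. Put $\delta_k(\theta)=d_k^+(\theta)-d_k^-(\theta)$, with an Eisenstein correction in parallel weight two. Let $k^\circ$ arise from $k$ by lowering all the weights at $\fp$ to $2$. We show in Theorem \ref{main} that
$$\delta_k(\theta)=(-1)^{\sum_\sigma(k_\sigma-k^\circ_\sigma)/2}\,\delta_{k^\circ}(\theta)\qquad\qquad(*)$$
unless $\theta$ is induced from a quadratic extension of $F$ generated by a root of unity of $p$-power order. For such $\theta$ the formula can fail. We prove that $\delta_k(\theta)$ is then periodic in the weights at $\fp$, and for $F=\Q$ we express it through its values in weights $2$ and $4$.

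For example, take $F=\Q$ and level $11$. In weight $2$ there are the Eisenstein series, with $a_2=3$, and one cusp form, with $a_2=-2$. Each contributes $-1$ to $\delta_2$. By $(*)$, each of these two classes modulo $11$ contains a newform of weight $4$ and sign $+1$. Indeed the newforms of weight $4$ have normalized eigenvalues $a_2/2=(1\pm\sqrt3)/2$, which reduce to $3$ and $-2$.

It follows from $(*)$ that for odd $p$ the two signs occur exactly equally often, unless $\theta$ is one of the exceptions or its Galois representation has a specific reducible shape at $\fp$. For $p=2$ they occur exactly equally often unless $\theta$ is induced from a CM extension. In all cases both signs occur once the weight at $\fp$ is large, with no condition on the image of the Galois representation. Our results concern congruences modulo the maximal ideal. They do not prove the conjecture of Conti and Gr\"af \cite{cg} on congruences between forms of opposite signs modulo high powers of $p$.

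The proof takes place on a definite quaternion algebra. Its completed homology is a permutation module for a compact $p$-adic group, and a congruence class is a direct summand. We show that every such summand satisfies a trace formula in which only elements of finite order appear. If the summand is projective, this is the familiar computation with Brauer characters. Projectivity can fail for small $p$, and for $p=2$ the whole difference $\delta_k(\theta)$ comes from this failure. We therefore carry over to $p$-adic groups a part of the theory of summands of permutation modules of finite groups (see \cite{bro}). To decide which elements of $p$-power order can appear we use a fixed point argument of the kind employed by Treumann and Venkatesh \cite{tv}.

\medskip
{\it Notations:} $F$ is a totally real field of degree $d$, with finite adeles $\A_f$. We fix a prime $\fp$ above $p$ with uniformizer $\varpi$, an ideal $\fn$ prime to $\fp$, and an isomorphism $\mathbb{C}\cong\overline{\Q}_p$. Let $\Sigma$ be the set of embeddings $F\to\overline{\Q}_p$ and $\Sigma_\fp$ the subset of those inducing $\fp$. A weight is a tuple $k=(k_\sigma)_{\sigma\in\Sigma}$ of even integers $\ge2$. We put
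$$m_\sigma=\frac{k_\sigma-2}{2},\qquad s(k)=\sum_{\sigma\in\Sigma_\fp}m_\sigma,\qquad D(k)=\prod_{\sigma\in\Sigma_\fp}(k_\sigma-1).$$
We let $k^\circ_\sigma=2$ for $\sigma\in\Sigma_\fp$ and $k^\circ_\sigma=k_\sigma$ otherwise.

By a {\it form of weight $k$} we mean a cuspidal automorphic representation $\pi$ of ${\rm PGL}_2$ over $F$, holomorphic of weight $k$, such that $\pi_\fp={\rm St}\otimes\eta$ with $\eta$ unramified and $\eta^2=1$, and such that $\bigotimes_{\fq\ne\fp}\pi_\fq$ has non-zero invariants under $U_0(\fn)$. We count $\pi$ with the dimension of these invariants as its multiplicity. Its {\it sign} is the Atkin--Lehner eigenvalue $-\eta(\varpi)$. For $\fq\nmid p\fn$ let $a_\fq(\pi)$ be the eigenvalue on $\pi_\fq$ of the double coset operator $T_\fq$ attached to ${\rm diag}(\varpi_\fq,1)$. For $F=\Q$ this is the classical eigenvalue $a_q$ divided by $q^{(k-2)/2}$. These numbers are $p$-integral, as will be seen below.

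A {\it system} is a function $\theta$ from the primes $\fq\nmid p\fn$ to $\overline{\mathbb{F}}_p$. Let $d_k^\pm(\theta)$ be the number of forms of weight $k$ and sign $\pm1$ for which every $a_\fq(\pi)$ reduces to $\theta(\fq)$. If $k=(2,\ldots,2)$, let $e_k(\theta)=\sum_\chi\chi(\fp)$, the sum over the narrow class characters $\chi$ with $\chi^2=1$ such that $\chi(\fq)(1+{\rm N}\fq)$ reduces to $\theta(\fq)$ for all $\fq\nmid p\fn$. For all other $k$ let $e_k(\theta)=0$. We put
$$\delta_k(\theta)=d_k^+(\theta)-d_k^-(\theta)+(-1)^de_k(\theta).$$
We say that $\theta$ is {\it induced} from a quadratic extension $L/F$ if $\theta(\fq)=0$ for all $\fq\nmid p\fn$ inert in $L$. Let $F_*=F(\zeta_p)$ if $p$ is odd and $F_*=F(\sqrt{-1})$ if $p=2$. We call $\theta$ {\it exceptional} if $[F_*:F]=2$ and $\theta$ is induced from $F_*$. Thus for $F=\Q$ and $p\ge5$ no system is exceptional. Finally, $E\subset\overline{\Q}_p$ is a finite extension of $\Q_p$, which we enlarge when necessary, and $\cO$ is its ring of integers.

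\section{Summands of permutation modules}\label{permsec}

For a profinite set $Z$ let $\cO[[Z]]$ be the module of $\cO$-valued measures on $Z$. Its continuous linear forms are given by integrating continuous functions. Let $N$ be a compact $p$-adic Lie group. Then $\cO[[N]]$ is a noetherian ring, which is local if $N$ is pro-$p$, and $N$ has a basis of open normal torsion free pro-$p$ subgroups \cite{laz}. By an $N$-module we mean a finitely generated left $\cO[[N]]$-module.

The endomorphism ring of an $N$-module is profinite, so for each endomorphism $x$ the sequence $x^{n!}$ converges to an idempotent. Hence an endomorphism of an indecomposable $N$-module is invertible or topologically nilpotent, and the endomorphism ring is local. The Krull--Schmidt theorem therefore holds for $N$-modules.

For a finite subgroup $C\subset N$ and a character $\psi:C\to\cO^\times$ put
$$I_C^N(\psi)=\cO[[N]]\otimes_{\cO[C]}\psi .$$
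A {\it permutation module} is a finite direct sum of modules $I_H^N(1)=\cO[[N/H]]$ with $H$ finite. The restriction of a permutation module to an open subgroup is again one.

\begin{lem}\label{fix} Let a finite $p$-group $H$ act continuously on a profinite set $Z$. Let $\mu\in\cO[[Z]]$ and the continuous function $f:Z\to\cO$ be $H$-invariant. If $\int f\,d\mu$ is a unit, then $H$ has a fixed point in $Z$.
\end{lem}

{\sc Proof:} Write $Z$ as the inverse limit of its finite quotient $H$-sets $Z_i$. For large $i$ the reduction of $f$ modulo the maximal ideal factors through $Z_i$. The reduction of the integral is then a sum over $Z_i$, to which each orbit with more than one element contributes zero. So $Z_i^H\ne\emptyset$, and the inverse limit of these finite sets is non-empty.\hfill$\Box$

\begin{lem}\label{prop} Let $P$ be a pro-$p$ $p$-adic Lie group and let $H,H'\subset P$ be finite subgroups. Then $I_H^P(1)$ is indecomposable. If $I_H^P(1)\cong I_{H'}^P(1)$, then $H$ and $H'$ are conjugate in $P$.
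\end{lem}

{\sc Proof:} The module is cyclic over a local ring, hence indecomposable. An isomorphism sends the canonical generator to an $H$-invariant measure on $P/H'$ which generates $\cO[[P/H']]$. The total mass of such a measure is a unit. By \ref{fix}, $H$ is conjugate to a subgroup of $H'$. The same holds with the roles exchanged.\hfill$\Box$

\begin{pro}\label{mono} Suppose that $N$ has an open normal torsion free pro-$p$ subgroup $N_0$ with $N/N_0$ cyclic, and that $E$ contains the $[N:N_0]$-th roots of unity. Then every direct summand of a permutation module is a direct sum of modules $I_C^N(\psi)$, with $C$ finite cyclic and $\psi$ of order prime to $p$.
\end{pro}

{\sc Proof:} By the Krull--Schmidt theorem it suffices to write each $I_H^N(1)$ as a sum of indecomposable modules of this shape.

(i) Let $P$ be the preimage in $N$ of the Sylow $p$-subgroup of $N/N_0$. It is a normal pro-$p$ subgroup of index prime to $p$. Every finite subgroup of $N$ injects into $N/N_0$ and so is cyclic. Write $H=\langle h\rangle\times H'$, where $h$ has $p$-power order and $H'$ has order prime to $p$. The centralizer $Z(h)$ of $h$ in $N$ is prosolvable. By Hall's theorem, $Z(h)\cap P$ has a complement $C'$ in $Z(h)$ which contains $H'$. Put $C=\langle h\rangle\times C'$. Then $C$ is finite, $Z(h)\subset PC$, and $[C:H]$ is prime to $p$. Consequently
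$$I_H^N(1)=\bigoplus_\psi I_C^N(\psi),$$
where $\psi$ runs through the characters of $C/H$.

(ii) We show that each of these $I_C^N(\psi)$ is indecomposable. Since $P\cap C=\langle h\rangle$ and $\psi(h)=1$, its restriction to $P$ is
\begin{gather}\bigoplus_{x\in N/PC}I^P_{x\langle h\rangle x^{-1}}(1).\label{mackey}\end{gather}
The summands are indecomposable by \ref{prop}. Suppose that those for $x$ and $x'$ are isomorphic. By \ref{prop} there is a $y\in P$ such that $z=x^{-1}yx'$ normalizes $\langle h\rangle$. As $\langle h\rangle$ injects into the abelian group $N/N_0$, the element $z$ centralizes $h$. Hence $z\in PC$ and $xPC=x'PC$.

Thus the summands in (\ref{mackey}) are pairwise non-isomorphic, and conjugation by $N$ permutes their isomorphism classes transitively. The restriction to $P$ of a non-zero direct summand of $I_C^N(\psi)$ involves one of these classes, hence all of them. The complementary summand then involves none, so it is zero.\hfill$\Box$

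\medskip
Let $Q$ be an $N$-module and let $h\in N$ have $p$-power order. We say that $Q$ {\it detects} $h$ if there are an $h$-invariant $\mu\in Q$ and an $h$-invariant continuous linear form $\lambda:Q\to\cO$ with $\lambda(\mu)=1$. By a representation of $N$ we mean a continuous representation on a finite dimensional $E$-vector space $V$. If $N_0$ is open and normal in $N$, then $N/N_0$ acts on $\Hom_{N_0}(Q,V)$ by $(g\phi)(\mu)=g\phi(g^{-1}\mu)$.

\begin{thm}\label{trace} Let $N$ be any compact $p$-adic Lie group, $N_0$ an open normal torsion free pro-$p$ subgroup, and $Q$ a direct summand of a permutation module. Suppose that $E$ contains the $[N:N_0]$-th roots of unity. For each $g\in N$ there are finitely many elements $\gamma_i\in gN_0$ of finite order, and roots of unity $c_i$ of order prime to $p$, such that
$$\tr\big(g\mid\Hom_{N_0}(Q,V)\big)=\sum_ic_i\tr(\gamma_i\mid V)$$
for all representations $V$ of $N$. Moreover, $Q$ detects the $p$-part of each $\gamma_i$.
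\end{thm}

{\sc Proof:} We may replace $N$ by $\langle g\rangle N_0$. By \ref{mono} we may then assume $Q=I_C^N(\psi)$, with $\psi$ of order prime to $p$. As an $N_0$-module, $Q$ is a direct sum of free modules of rank one indexed by $N/CN_0$, and $g$ permutes these cyclically. So the trace vanishes unless $CN_0=N$.

If $CN_0=N$, let $\gamma$ be the unique element of $C\cap gN_0$. Evaluation at the canonical generator $\mu$ of $Q$ identifies $\Hom_{N_0}(Q,V)$ with $V$, and $g$ acts as $\psi(\gamma)^{-1}\gamma$. This gives the formula. The $p$-part $h$ of $\gamma$ generates the Sylow $p$-subgroup of $C$ and fixes $\mu$. For $\lambda$ take the projection to the summand $x=1$ of (\ref{mackey}), followed by the total mass.\hfill$\Box$

\section{Traces on a congruence class}\label{classsec}

Let $G$ be a connected reductive group over $F$ such that $G(F\otimes\mathbb{R})$ is compact. Write $G_p=G(F\otimes\Q_p)$. Fix a compact open subgroup $U^p=\prod_{\fq\nmid p}U_\fq$ of the group of finite adelic points away from $p$, and put
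$$Y=G(F)\backslash G(\A_f)/U^p,\qquad M=\cO[[Y]].$$
The group $G_p$ acts on the profinite set $Y$ by $u\cdot y=yu^{-1}$. A compact open subgroup $N\subset G_p$ has finitely many orbits, and the stabilizer of the class of $x\in G(\A_f)$ is isomorphic to the finite group $G(F)\cap xU^pNx^{-1}$; see \cite{gro}. Thus $M$ is a permutation module for $N$.

The spherical Hecke operators at the primes $\fq\nmid p$ where $U_\fq$ is hyperspecial act on the continuous functions on $Y$, and dually on $M$. They commute with each other and with $G_p$. Let $\mathbb{T}$ be the closed $\cO$-algebra which they generate in $\End_N(M)$.

If $N_0\subset N$ is open, torsion free and pro-$p$, then $M$ is finite free over the local ring $\cO[[N_0]]$. The elements of $\mathbb{T}$ whose matrices have entries in the maximal ideal of $\cO[[N_0]]$ form a topologically nilpotent ideal of finite index. Hence $\mathbb{T}$ is a finite product of local rings. After enlarging $E$, its factors correspond to finitely many systems $\theta$ of Hecke eigenvalues in the residue field of $\cO$. We obtain a $G_p$-stable decomposition
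$$M=\bigoplus_\theta M_\theta ,$$
which does not depend on $N$. For all other $\theta$ put $M_\theta=0$.

For a representation $V$ of $N$ put
$$S(N,V)=\Hom_N(M,V)=\{f:Y\to V;\ f(yu)=u^{-1}f(y)\ \mbox{for all}\ u\in N\}$$
and $S(N,V)_\theta=\Hom_N(M_\theta,V)$. The algebra $\mathbb{T}$ acts continuously on these spaces. So the Hecke eigenvalues on $S(N,V)$ are integral, and $S(N,V)_\theta$ is the part on which they reduce to $\theta$.

\begin{thm}\label{refined} Let $N'$ be an open normal subgroup of $N$ and let $w\in N$. There are a finite set $X\subset wN'$ of elements of finite order and constants $c(\gamma)$, for $\gamma\in X$, such that
$$\tr\big(w\mid S(N',V)_\theta\big)=\sum_{\gamma\in X}c(\gamma)\tr(\gamma\mid V)$$
for all representations $V$ of $N$. Moreover, $M_\theta$ detects the $p$-part of each $\gamma\in X$.
\end{thm}

{\sc Proof:} Choose $N_0\subset N'$ as in \ref{trace}. The trace in question is the average of the traces of the elements of $wN'/N_0$ on $\Hom_{N_0}(M_\theta,V)$. Apply \ref{trace} to each of them.\hfill$\Box$

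\medskip
We now specialize. Let $B$ be the totally definite quaternion algebra over $F$ which is split at all finite primes if $d$ is even, and at all finite primes except $\fp$ if $d$ is odd. Let $G$ be its adjoint group, so that $G(F)=B^\times/F^\times$. For $\fq\ne\fp$ identify $G(F_\fq)$ with ${\rm PGL}_2(F_\fq)$ and let $U_\fq$ be the image of $U_0(\fn)_\fq$. For $1\ne\beta\in G(F)$ let $F(\beta)\subset B$ be the field generated by a lift of $\beta$. It is a totally imaginary quadratic extension of $F$.

\begin{pro}\label{induced} Suppose that $M_\theta$ detects an element $h\ne1$ of $N$, of $p$-power order $n$. Then there is a $\beta\in G(F)$, conjugate to $h$ in $G_p$, such that $\theta$ is induced from $F(\beta)$. If $n>2$, then $\cos(2\pi/n)\in F$ and $\theta$ is exceptional.
\end{pro}

{\sc Proof:} If the class of $x\in G(\A_f)$ in $Y$ is fixed by $h$, then $xh=\beta xu$ for some $\beta\in G(F)$ and $u\in U^p$. This $\beta$ is conjugate to $h$ in $G_p$, so it has order $n$. It lies in $G(F)\cap xU^pNx^{-1}$. These finite groups fall into finitely many $G(F)$-conjugacy classes. Hence the fields $F(\beta)$ arising from fixed points of $h$ form a finite, possibly empty, set $\mathcal{L}$ of isomorphism classes.

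Assume that $\theta$ is induced from no $L\in\mathcal{L}$. Then there is a finite set $\mathcal{Q}$ of primes $\fq\nmid p\fn$ with $\theta(\fq)\ne0$ such that, for each $L\in\mathcal{L}$, some member of $\mathcal{Q}$ is inert in $L$. The operator $t=\prod_{\fq\in\mathcal{Q}}T_\fq$ is invertible on $M_\theta$. Define $Y'$ like $Y$, with $U_\fq$ replaced by an Iwahori subgroup for each $\fq\in\mathcal{Q}$. The operator $t$ is given by the correspondence $Y\leftarrow Y'\to Y$, so it factors into $N$-equivariant continuous maps
$$M\stackrel{a}{\longrightarrow}\cO[[Y']]\stackrel{b}{\longrightarrow}M .$$
Let $\mu$ and $\lambda$ be as in the definition of detection, with $\lambda$ extended by zero on the other summands of $M$. The measure $a(t^{-1}\mu)$ and the linear form $\lambda\circ b$ are $h$-invariant, and they pair to $1$. By \ref{fix}, $h$ has a fixed point in $Y'$.

Let $\beta$ be attached to this point as above. Then $F(\beta)\in\mathcal{L}$, and for each $\fq\in\mathcal{Q}$ a conjugate of $\beta$ lies in the Iwahori subgroup at $\fq$. Since $\beta\ne1$ has $p$-power order and $\fq\nmid p$, the reduction of this conjugate is a non-trivial semisimple element of the Borel subgroup of ${\rm PGL}_2$ over the residue field. A lift to ${\rm GL}_2(\cO_{F_\fq})$ thus has two distinct eigenvalues in the residue field. By Hensel's lemma, $\fq$ splits in $F(\beta)$. This holds for all $\fq\in\mathcal{Q}$, contrary to the choice of $\mathcal{Q}$. The first assertion follows.

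The quotient of a lift of $\beta$ by its conjugate is a primitive $n$-th root of unity in $F(\beta)$. If $n>2$, this forces $F(\beta)=F(\zeta_n)=F_*$ and $\zeta_n+\zeta_n^{-1}\in F$.\hfill$\Box$

\section{The Atkin--Lehner involution}\label{alsec}

Let $R\subset B_\fp$ be an Iwahori order if $d$ is even, and the maximal order if $d$ is odd. In both cases the radical of $R$ is $\Pi R=R\Pi$ for an element $\Pi$ with $\Pi^2=\varpi$ and $\Nrd(\Pi)=-\varpi$. Let $N'_\fp$ be the image of $R^\times$ in $G(F_\fp)$, let $w$ be the image of $\Pi$, and let $N_\fp=N'_\fp\cup wN'_\fp$. From now on
$$U'=\prod_{\fq\mid p,\ \fq\ne\fp}U_\fq,\qquad N=N_\fp\times U',\qquad N'=N'_\fp\times U'.$$

\begin{lem}\label{order} Let $\gamma\in wN'_\fp$. A lift of $\gamma$ generates a ramified quadratic extension of $F_\fp$. If $\gamma$ has finite order, then this order is $2p^a$ for some $a\ge0$.
\end{lem}

{\sc Proof:} Choose a lift $x\in\Pi R^\times$. Then $\Nrd(x)$ has valuation $1$, and $\Trd(x)\in\fp$ because $x$ is topologically nilpotent. So the reduced characteristic polynomial of $x$ is Eisenstein. Moreover
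$$x^2=-\Nrd(x)\Big(1-\frac{\Trd(x)}{\Nrd(x)}\,x\Big)\in F_\fp^\times(1+\Pi R).$$
Hence $\gamma^2$ lies in a pro-$p$ group. Finally, $\gamma$ has non-trivial image in $N_\fp/N'_\fp\cong\Z/2\Z$, so its order is even.\hfill$\Box$

\medskip
We take $E$ large enough to contain all $\sigma(F)$ and to split $B$ along each $\sigma\in\Sigma$. Each $\sigma$ then gives a homomorphism $G_p\to{\rm PGL}_2(E)$, and we put
$$V_k=\bigotimes_{\sigma\in\Sigma}\big(\Sym^{2m_\sigma}\otimes{\det}^{-m_\sigma}\big)\circ\sigma=V_{k,\fp}\otimes V'_k .$$
Here $V_{k,\fp}$ collects the factors with $\sigma\in\Sigma_\fp$. It is a representation of $G(F_\fp)$ of dimension $D(k)$, and $V'_k=V'_{k^\circ}$. If $\gamma\in G(F_\fp)$ has finite order $n$, then for each $\sigma\in\Sigma_\fp$ the ratio $\zeta_\sigma$ of the eigenvalues of $\sigma(\gamma)$ is a primitive $n$-th root of unity, and
\begin{gather}\tr(\gamma\mid V_{k,\fp})=\prod_{\sigma\in\Sigma_\fp}\ \sum_{j=-m_\sigma}^{m_\sigma}\zeta_\sigma^{\,j}.\label{char}\end{gather}
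For $n>1$ this depends only on the $m_\sigma$ modulo $n$. For $n=2$ it equals $(-1)^{s(k)}$.

\begin{lem}\label{jl} We have $\tr\big(w\mid S(N',V_k)_\theta\big)=(-1)^d\delta_k(\theta)$.
\end{lem}

{\sc Proof:} Send $f\in S(N',V_k)$ to the function $x\mapsto x_pf(x)$ on $G(\A_f)$. This identifies $S(N',V_k)$ with the space of algebraic modular forms of weight $V_k$ and level $U^pN'$ in the sense of \cite{gro}. It respects the $T_\fq$ and turns the action of $w$ into right translation.

We use the Jacquet--Langlands correspondence \cite{jl} and multiplicity one. The automorphic representations of $G$ of weight $V_k$ which are not characters correspond bijectively to the cuspidal representations $\pi$ of ${\rm PGL}_2$ of weight $k$, with $\pi_\fp$ required to be square integrable if $d$ is odd. The components at the finite primes where $B$ splits agree. Characters occur only for $k=(2,\ldots,2)$. Those of our level are the $\chi\circ\Nrd$, with $\chi$ a narrow class character of order at most $2$. On such a character $T_\fq$ acts by $\chi(\fq)(1+{\rm N}\fq)$ and $w$ acts by $\chi(\fp)$. So the characters contribute $e_k(\theta)$ to the trace.

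Let $d$ be odd. The irreducible representations of $G(F_\fp)$ with $N'_\fp$-invariants are the $\eta\circ\Nrd$, with $\eta$ unramified and $\eta^2=1$. Such a character corresponds to ${\rm St}\otimes\eta$, and $w$ acts on it by $\eta(\varpi)$, which is minus the sign. The trace is $d_k^-(\theta)-d_k^+(\theta)+e_k(\theta)$.

Let $d$ be even. A generic $\pi_\fp$ with Iwahori invariants is either ${\rm St}\otimes\eta$ or an irreducible unramified principal series. In the first case the invariants form a line, on which $w$ acts by the sign. In the second case they have a basis $v,wv$ with $v$ spherical, and $w$ has trace zero. The trace is $d_k^+(\theta)-d_k^-(\theta)+e_k(\theta)$.\hfill$\Box$

\begin{thm}\label{main} (a) If $\theta$ is not exceptional, then for every weight $k$
$$\delta_k(\theta)=(-1)^{s(k)}\,\delta_{k^\circ}(\theta).$$
(b) Let $n_0$ be the largest power of $p$ with $\cos(2\pi/n_0)\in F$. For every $\theta$ and every $\sigma\in\Sigma_\fp$, the number $\delta_k(\theta)$ is unchanged when $k_\sigma$ is increased by $2\lcm(2,n_0)$.\\
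(c) Let $p=2$. Then $\delta_k(\theta)=0$ for all $k$, unless $\theta$ is induced from a totally imaginary quadratic extension of $F$ in which $\fp$ ramifies.
\end{thm}

{\sc Proof:} By \ref{refined} and \ref{jl} there is a finite set $X$ of elements $\gamma=(\gamma_\fp,\gamma')\in wN'_\fp\times U'$ of finite order such that
\begin{gather}(-1)^d\delta_k(\theta)=\sum_{\gamma\in X}c(\gamma)\tr(\gamma'\mid V'_k)\tr(\gamma_\fp\mid V_{k,\fp})\label{sum}\end{gather}
for all $k$. Neither $X$ nor the $c(\gamma)$ depend on $k$. Let $\gamma\in X$ and let $h$ be its $p$-part; it is detected by $M_\theta$.

If $\theta$ is not exceptional, then $h$ has order at most $2$ by \ref{induced}. So the $p$-part of $\gamma_\fp$ has order at most $2$, and by \ref{order} the element $\gamma_\fp$ has order exactly $2$. The last factor in (\ref{sum}) is therefore $(-1)^{s(k)}$ for every $\gamma\in X$. Comparing (\ref{sum}) for $k$ and for $k^\circ$ gives (a).

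For arbitrary $\theta$, the order of $h$ divides $n_0$ by \ref{induced}; note that $4\mid n_0$ if $p=2$. By \ref{order}, the order of $\gamma_\fp$ is greater than $1$ and divides $\lcm(2,n_0)$. Now (b) follows from (\ref{char}).

Let $p=2$ and suppose that some $\delta_k(\theta)$ is non-zero. Then $X$ contains an element $\gamma$. Its $2$-part $h$ has non-trivial image in $N/N'$. By \ref{induced}, $\theta$ is induced from $F(\beta)$ for a $\beta$ which is conjugate in $G(F_\fp)$ to an element of $wN'_\fp$. By \ref{order}, $\fp$ ramifies in $F(\beta)$.\hfill$\Box$

\begin{cor}\label{rational} Let $F=\Q$, let $\theta$ be any system, and write $\delta_k=\delta_k(\theta)$.\\
(a) If $p\ge5$, or more generally if $\theta$ is not exceptional, then $\delta_{k+2}=-\delta_k$.\\
(b) If $p=3$, then $\delta_6=\delta_2$ and $\delta_{k+6}=-\delta_k$.\\
(c) If $p=2$, then $\delta_6=-\delta_4$, $\delta_8=-\delta_2$ and $\delta_{k+8}=\delta_k$.
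\end{cor}

{\sc Proof:} Part (a) is \ref{main}(a). For $p=3$ we have $n_0=3$, so the elements of $X$ in (\ref{sum}) have order $2$ or $6$. By (\ref{char}), the sequence $\delta_2,\delta_4,\delta_6,\ldots$ is a linear combination of the two periodic sequences with repeating blocks
$$(1,-1)\qquad\mbox{and}\qquad(1,2,1,-1,-2,-1).$$
Both satisfy the relations in (b). For $p=2$ we have $n_0=4$, the orders are $2$ and $4$, and the blocks are $(1,-1)$ and $(1,1,-1,-1)$. Both sequences satisfy the relations in (c).\hfill$\Box$

\medskip
The hypothesis in \ref{main}(a) cannot be dropped. Let $F=\Q$, $\fn=1$ and $p\in\{2,3\}$, and let $\theta(q)=1+q$. There are no cusp forms of level $p$ and weight $2$ or $4$, so $\delta_2(\theta)=-1$ and $\delta_4(\theta)=0$.

\section{Equidistribution of signs}

Let $\epsilon$ be the $p$-adic cyclotomic character and $\omega$ its reduction. By Carayol \cite{car}, a form $\pi$ has an associated two-dimensional $p$-adic Galois representation $\rho_\pi$. We normalize it so that its determinant is $\epsilon$ and an arithmetic Frobenius element at $\fq\nmid p\fn$ has trace $a_\fq(\pi)$. If $\theta$ is the reduction of the eigenvalues of $\pi$, let $\overline\rho_\theta$ be the semisimplified reduction of $\rho_\pi$. If $\theta$ comes from a character $\chi$ as in the definition of $e_k$, let $\overline\rho_\theta=\chi\oplus\chi\omega$. By the theorems of Chebotarev and Brauer--Nesbitt, $\overline\rho_\theta$ depends only on $\theta$.

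We use the following consequence of the compatibility with the local Langlands correspondence at $\fp$ \cite{sai}, \cite{ski}. If $\pi$ has weight $k^\circ$ and $\pi_\fp={\rm St}\otimes\eta$, then $\rho_\pi$ is semistable and not crystalline at $\fp$, with Hodge--Tate weights $0,1$ at each $\sigma\in\Sigma_\fp$. The kernel of the monodromy operator is then an admissible line. So the restriction of $\rho_\pi$ to a decomposition group at $\fp$ has semisimplification $\eta\oplus\eta\epsilon$.

\begin{cor}\label{exact} Let $p$ be odd. Let $\theta$ be a non-exceptional system which comes from a form.\\
(a) We have $d_k^+(\theta)=d_k^-(\theta)$ for all $k$, unless the restriction of $\overline\rho_\theta$ to a decomposition group at $\fp$ has semisimplification $\eta\oplus\eta\omega$, with $\eta$ unramified and $\eta^2=1$.\\
(b) Suppose that this restriction has such a shape, that $\overline\rho_\theta$ is irreducible, and that the restriction of $\omega$ is not the non-trivial unramified quadratic character. Then for all $k$
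$$d_k^+(\theta)-d_k^-(\theta)=-\eta(\varpi)\,(-1)^{s(k)}\big(d^+_{k^\circ}(\theta)+d^-_{k^\circ}(\theta)\big).$$
\end{cor}

{\sc Proof:} If the restriction does not have the stated shape, then $\theta$ comes neither from a form of weight $k^\circ$ nor from a character $\chi$. Hence $\delta_{k^\circ}(\theta)=0=e_k(\theta)$, and (a) follows from \ref{main}(a).

In (b), irreducibility gives $e_k(\theta)=0$ for all $k$. The condition on $\omega$ ensures that $\eta$ is determined by $\eta\oplus\eta\omega$. So all forms of weight $k^\circ$ which reduce to $\theta$ have the sign $-\eta(\varpi)$. Apply \ref{main}(a) again.\hfill$\Box$

\medskip
In the next theorem $p$ and $\theta$ are arbitrary. We fix the $k_\sigma$ for $\sigma\notin\Sigma_\fp$ and let the weights at $\fp$ vary.

\begin{thm}\label{asymp} Suppose that $\theta$ comes from a form of one of these weights. Then there is a rational number $c>0$ such that
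$$d_k^+(\theta)=c\,D(k)+O(1),\qquad d_k^-(\theta)=c\,D(k)+O(1).$$
\end{thm}

{\sc Proof:} Let $K=N'_\fp$, or, if $d$ is even, let $K$ be either $N'_\fp$ or a hyperspecial subgroup $K_0$ containing it. Choose an open torsion free pro-$p$ subgroup $P\subset N'_\fp$ which is normal in each such $K$. Choose an open normal torsion free pro-$p$ subgroup $P'\subset U'$. We apply \ref{trace} to $M_\theta$ and the groups $P\times P'\subset K\times U'$.

Let $g=(g_\fp,g')\in K\times U'$. If $g_\fp\in P$, then every element of finite order in the coset of $g$ has trivial component at $\fp$. So the trace of $g$ on $S(P\times P',V_k)_\theta$ is a constant times $D(k)$. If $g_\fp\notin P$, then this component is non-trivial, and by (\ref{char}) the trace takes only finitely many values as $k$ varies. Averaging over $P\times U'$ and over $K\times U'$ gives
$$\dim S(P\times U',V_k)_\theta=r\,D(k),\qquad\dim S(K\times U',V_k)_\theta=\frac{r\,D(k)}{[K:P]}+O(1),$$
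with $r$ independent of $k$. The first equation for $k=k^\circ$ shows that $r$ is an integer. By hypothesis the left hand side is positive for some $k$, so $r>0$.

We may disregard the weight $(2,\ldots,2)$. By the proof of \ref{jl}, the sum $d_k^+(\theta)+d_k^-(\theta)$ equals $\dim S(N',V_k)_\theta$ if $d$ is odd. If $d$ is even it equals
$$\dim S(N',V_k)_\theta-2\dim S(K_0\times U',V_k)_\theta .$$
Since $[K_0:N'_\fp]={\rm N}\fp+1>2$, in both cases the sum is $2c\,D(k)+O(1)$ for a rational $c>0$. The difference $d_k^+(\theta)-d_k^-(\theta)$ is bounded by \ref{main}(b).\hfill$\Box$

\begin{cor} Fix $F$, $\fp$, $\fn$ and the weights outside $\Sigma_\fp$. For all but finitely many $k$, every form of weight $k$ has the same eigenvalues modulo the maximal ideal, at the primes $\fq\nmid p\fn$, as a form of weight $k$ and opposite sign.
\end{cor}

{\sc Proof:} Only finitely many $M_\theta$ are non-zero, and $D(k)$ exceeds any given bound for all but finitely many $k$. Apply \ref{asymp}.\hfill$\Box$

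\section{Complements}

(A) Since \ref{refined} holds for all representations $V$, the Steinberg representation plays no special role. Let $d$ be odd, so that $N_\fp=G(F_\fp)$. Let $\tau$ be an irreducible smooth representation of $N_\fp$ and let $\eta_0$ be the non-trivial character of $N_\fp/N'_\fp$. The multiplicity of $\tau$ among the automorphic forms on $G$ of weight $k$, level $U^pU'$ away from $\fp$ and class $\theta$ is $n_k(\tau)=\dim S(N,V_k\otimes\tau^\vee)_\theta$. The difference $n_k(\tau)-n_k(\tau\otimes\eta_0)$ is the trace of $w$ on $S(N',V_k\otimes\tau^\vee)_\theta$. In (\ref{sum}) this only adds the factor $\tr(\gamma_\fp\mid\tau^\vee)$, which is independent of $k$. Hence for non-exceptional $\theta$
$$n_k(\tau)-n_k(\tau\otimes\eta_0)=(-1)^{s(k)}\big(n_{k^\circ}(\tau)-n_{k^\circ}(\tau\otimes\eta_0)\big).$$
Through the Jacquet--Langlands correspondence this compares any square integrable representation of ${\rm PGL}_2(F_\fp)$ with its unramified quadratic twist.\\

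(B) For $p=2$, Theorem \ref{main}(c) remains true if $\fp$ does not divide $2$, systems now being functions on the primes $\fq\nmid2\fn\fp$. To see this, take $U_\fp=N'_\fp$ in the definition of $Y$. Let $N'=\prod_{\fq\mid2}U_\fq$ and $N=(N_\fp/N'_\fp)\times N'$, the first factor acting trivially on $V_k$. Then $M$ is a permutation module for $N$, and \ref{refined} and \ref{jl} hold with the same proofs. Let $h\in wN'$ have $2$-power order. A fixed point of $h$ gives a $\beta\in G(F)$ whose component at $2$ shows that it has $2$-power order. Its component at $\fp$ shows that $\beta\ne1$ and that $\fp$ ramifies in $F(\beta)$. The proof of the first assertion of \ref{induced} now applies.

Thus, in a class modulo $2$ which is not induced from a CM extension, the signs at any prime exactly dividing the level are exactly equidistributed, in every weight. Congruences modulo $2$ between forms with different Atkin--Lehner signs were constructed by Martin \cite{mar2}, who also works with the action of the involutions on quaternionic ideal classes.\\

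(C) There is an analogue of $(*)$ in higher rank. Let $G$ be as at the beginning of Section \ref{classsec}, with $G(F_\fp)=\mathcal{D}^\times/F_\fp^\times$ for a central division algebra $\mathcal{D}$ over $F_\fp$ of prime degree $\ell\ne p$. Adjoint definite unitary groups provide examples. Let $R$ be the maximal order of $\mathcal{D}$, with uniformizer $\Pi$ satisfying $\Pi^\ell=\varpi$. Define $N'_\fp$ as the image of $R^\times$, put $N_\fp=G(F_\fp)$, and let $N'\subset N$ be their products with a compact open subgroup $U'$ at the other primes above $p$. Then $N/N'\cong\Z/\ell\Z$. Assume that the stabilizers in $N$ of the points of $Y$ have order prime to $p$. By \ref{fix}, all the $\gamma$ in \ref{refined} then have order prime to $p$.

Let $x\in\Pi^iR^\times$ with $\ell\nmid i$. The residue of $\varpi^{-i}x^\ell$ is a norm from the residue field of $\mathcal{D}$ to that of $F_\fp$, so $x^\ell\in F_\fp^\times(1+\Pi R)$. If the class of $x$ has finite order prime to $p$, it follows that $x^\ell$ is an element of $F_\fp^\times$ of valuation $i$. Hence $x$ is conjugate in ${\rm PGL}_\ell(\overline{\Q}_p)$ to ${\rm diag}(1,\zeta_\ell,\ldots,\zeta_\ell^{\ell-1})$. By a theorem of Kostant \cite{kos}, the trace of this element on an irreducible algebraic representation of ${\rm PGL}_\ell$ is $0$, $1$ or $-1$.

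Let $V$ be a tensor product of such representations, one for each $\sigma\in\Sigma_\fp$, and let $\kappa(V)\in\{0,1,-1\}$ be the product of these traces. Fix a representation $V'$ of $U'$. For a character $\eta$ of $N/N'$ let $n_V(\eta)$ be the dimension of the $\eta$-eigenspace in $S(N',V\otimes V')_\theta$. Applying \ref{refined} to the non-trivial elements of $N/N'$ we obtain, for any two characters $\eta$ and $\eta'$,
$$n_V(\eta)-n_V(\eta')=\kappa(V)\big(n_{\bf 1}(\eta)-n_{\bf 1}(\eta')\big).$$

\end{document}
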